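\documentclass[reqno]{amsart}

\usepackage[british]{babel}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\newcommand{\defn}{\textbf}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\aug}{\varpi}
\newcommand{\PExt}{\mathsf{PExt}}
\newcommand{\Ab}{\mathsf{Ab}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[On dimension subgroups of metabelian groups]{On dimension subgroups of metabelian groups:\\
The fifth dimension subgroup in class three}
\author{Claude}
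\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that $D_5(G)\subseteq\gamma_4(G)$ for every group $G$, which solves Problem~20.84 of the Kourovka Notebook. We obtain the elements of a dimension subgroup from the points of a limit over a category of extensions, similar to the one in Goedecke and Van der Linden's description of homology, and then show that they vanish by a fixed point argument. The same method gives $D_7(G)\subseteq G''\gamma_5(G)$. As an application we construct groups whose dimension series have arbitrarily long plateaux.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In their recent paper \cite{IMP}, Ionin, Mikhailov and Petrov show that the dimension series of a metabelian Lie ring of nilpotency class $c\geq 2$ reaches zero at its $(2c-1)$-st term at the latest. In particular, the fifth dimension subring of a Lie ring always lies in the fourth term of its lower central series. They point out that the corresponding question for groups is open. Writing $\aug_G$ for the augmentation ideal of the integral group ring $\Z G$, and
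\[
D_m(G)=\{g\in G\mid g-1\in\aug_G^m\}
\]
for the $m$-th \defn{dimension subgroup} of $G$, this question asks whether
\begin{equation}\label{Equation-Problem}
D_5(G)\subseteq\gamma_4(G)
\end{equation}
for every group $G$. It is Problem~20.84 of the Kourovka Notebook \cite{Kourovka}.

We prove that~\eqref{Equation-Problem} does hold. The argument also gives $D_7(G)\subseteq G''\gamma_5(G)$ for every group~$G$, and the bound $2c-1$ for a family of metabelian groups of any class $c$. Within this family the bound is sharp for every $c\geq 3$.

\subsection{Dimension subgroups and the lower central series}

The subgroup $D_m(G)$ always contains $\gamma_m(G)$, and the two agree when $m\leq 3$. The quotient $D_4(G)/\gamma_4(G)$ has exponent at most two \cite{Passi}, and Rips \cite{Rips} showed that it need not be trivial. In higher degrees any prime may occur in $D_m(G)/\gamma_m(G)$, by a theorem of Bartholdi and Mikhailov \cite{BM}. The book \cite{MP} gives a detailed account of the subject.

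So the dimension series of a nilpotent group may be longer than its lower central series, and Plotkin \cite{Plotkin} asked for a bound on its length in terms of the class. Class three is the first case in which the two lengths can differ. Rips's example shows that $D_4$ may be non-trivial there. Hence \eqref{Equation-Problem} gives the exact answer in this case.

\subsection{The metabelian case}\label{Subsection-Metabelian-Case}

A group of class three is metabelian. For a finitely generated metabelian group, Gupta, Hales and Passi \cite{GHP} proved that the two series coincide from some point on, this point depending on the group. For metabelian Lie rings one has the uniform bound of \cite[Theorem~C]{IMP} quoted above.

We borrow two ideas from the proof of that bound. One is to pass to a central extension with torsion-free abelianisation. The other is to write the Lie bracket as $H(x,y)-H(y,x)$ for a biadditive map $H$, using a cyclic decomposition of the additive group. For a group $G$ there is no additive group to decompose, and we work with $\aug_G/\aug_G^c$ instead. The outcome is of a different kind: we obtain an isomorphism between a certain extension and its ``double'', from which the result still has to be extracted.

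\subsection{Homology as a limit}

Goedecke and Van der Linden \cite[Section~4]{GVdL} describe the second homology of an object as the limit of the kernel functor on the category of its central extensions. A homology class is then a choice of an element in the kernel of each extension, compatible with all morphisms. This makes sense with or without projective objects. When there is a projective presentation, the homology consists of the fixed points of its endomorphisms \cite[Section~5]{GVdL}. For instance, they show that a cyclic group has trivial second homology by exhibiting an endomorphism which fixes nothing but zero.

Limits over categories of presentations were also used by Emmanouil and Mikhailov \cite{EM} to describe group homology. Recently Mikhailov \cite{Mikhailov} expressed all quotients $D_m(G)/\gamma_m(G)$ in terms of such limits. We shall not need these results.

\subsection{Dimension subgroups via fixed points}

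We consider a limit similar to that of \cite{GVdL}, over a category in which the morphisms are polynomial maps of bounded degree rather than homomorphisms. Polynomial maps have been a standard tool in the subject since Passi's work \cite{Passi}. An element of a dimension subgroup of $G$ turns out to be the value, at one particular extension, of a point in the limit over this category.

The advantage of polynomial maps is that they provide many more endomorphisms. When $G$ has class three and the degree is allowed to be four, we find an endomorphism which acts on the kernel as multiplication by two. An element of $D_5(G)$ is therefore equal to its own double.

\subsection{Structure of the text}

Section~\ref{Section-Preliminaries} fixes the notation and contains some elementary lemmas. In Section~\ref{Section-Extensions} we introduce polynomial extensions and compute the limit of their kernels. Section~\ref{Section-Doubling} connects this limit with dimension subgroups; its central results are Proposition~\ref{Proposition-Doubling} (the doubling isomorphism) and Theorem~\ref{Theorem-Relations}. In Section~\ref{Section-Fixed-Points} we deduce Theorem~\ref{Theorem-Class-Three} (which is \eqref{Equation-Problem}) and Theorem~\ref{Theorem-Class-Four} (which treats class four), and we work out the examples. The proofs use only standard facts about abelian and nilpotent groups.

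\section{Preliminaries}\label{Section-Preliminaries}

\subsection{Conventions}

We write $[g,h]=ghg^{-1}h^{-1}$, and we let $\varepsilon\colon\Z G\to\Z$ be the augmentation. An abelian normal subgroup $A$ of $G$ is a left $\Z G$-module by conjugation, and is then written additively. Thus $(g-1)\cdot a=[g,a]$.

A homomorphism $G\to H$ maps $D_m(G)$ into $D_m(H)$. Any element of $D_m(G)$ already lies in $D_m(G_0)$ for some finitely generated subgroup $G_0$ of $G$. We also recall that $D_2(G)=G'$.

The group $\Q/\Z$ is denoted $\T$. It is an injective abelian group, and the \defn{characters} $\chi\colon A\to\T$ of an abelian group $A$ separate its elements.

\subsection{Polynomial maps}

A map $f$ from a group $P$ to an abelian group $M$ extends additively to $\Z P$, and we use the same letter for the extension. We say that $f$ is \defn{polynomial of degree at most $d$} when $f(\aug_P^{d+1})=0$. Equivalently, $f$ is killed by any composite of $d+1$ of the difference operators
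\[
(\nabla_gf)(h)=f(gh)-f(h),\qquad g\in P.
\]
A map on a quotient of $P$ has the same degree as its pullback to $P$.

A map $Q\colon L\to M$ between abelian groups is \defn{quadratic} when its \defn{polarisation} $s(u,v)=Q(u+v)-Q(u)-Q(v)$ is biadditive.

\begin{lemma}\label{Lemma-Composite}
If $J\colon P\to L$ has degree at most $d$ and $Q\colon L\to M$ is quadratic, then $Q\circ J$ has degree at most $2d$.
\end{lemma}
\begin{proof}
Let $s$ be the polarisation of $Q$. If $J$ and $J'$ have degrees at most $d$ and $d'$, then $s(J,J')$ has degree at most $d+d'$. This follows by induction from
\[
\nabla_g\,s(J,J')=s(\nabla_gJ,J')+s(J,\nabla_gJ')+s(\nabla_gJ,\nabla_gJ').
\]
The lemma is clear for $d=0$. For $d\geq1$ we have $\nabla_g(Q\circ J)=Q\circ\nabla_gJ+s(\nabla_gJ,J)$, which by induction on $d$ has degree at most $2d-1$.
\end{proof}

\subsection{Quadratic maps}

The first half of the following proof is the splitting argument mentioned in Subsection~\ref{Subsection-Metabelian-Case}.

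\begin{lemma}\label{Lemma-Quadratic}
Let $L$ be an abelian group and $N$ a subgroup such that $L/N$ is finitely generated. Let $b\colon L\times L\to\T$ be a biadditive map such that
\[
b(v,u)=b(u,v)\qquad\text{and}\qquad b(v,v')=0
\]
for all $u\in L$ and $v$, $v'\in N$. Then there is a quadratic map $Q\colon L\to\T$ with
\[
Q(u+v)=Q(u)+b(v,u)\qquad\text{for all $u\in L$ and $v\in N$.}
\]
\end{lemma}
\begin{proof}
The alternating form $\Omega(u,u')=b(u,u')-b(u',u)$ descends to $L/N$. Write $L/N$ as a direct sum of cyclic groups with generators $l_1,\dots,l_k$. Define a biadditive map $\beta$ on $L/N$ by letting $\beta(l_i,l_j)$ be $\Omega(l_i,l_j)$ when $i<j$ and zero otherwise. Then $\beta(u,u')-\beta(u',u)=\Omega(u,u')$. Pulling $\beta$ back to $L$, we obtain a symmetric form $s=b-\beta$ which agrees with $b$ on $N\times L$.

Since $s$ is symmetric, the formula
\[
(t,u)+(t',u')=(t+t'-s(u,u'),\,u+u')
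\]
makes $\T\times L$ an abelian group. As $s$ vanishes on $N\times N$, the set $0\times N$ is a subgroup, and it meets $\T\times0$ trivially. By injectivity of $\T$ there is a homomorphism $\rho\colon\T\times L\to\T$ with $\rho(t,0)=t$ which vanishes on $0\times N$. The map $Q(u)=\rho(0,u)$ has polarisation $s$ and vanishes on $N$, so it has the required property.
\end{proof}

\subsection{Metabelian groups}

\begin{notation}\label{Notation-Setting}
Let $c\geq2$, let $G$ be a finitely generated group, and let $A$ be an abelian normal subgroup of $G$ such that
\[
G'\subseteq A\qquad\text{and}\qquad\aug_G^{c-1}\cdot A=0.
\]
For instance, if $G$ is metabelian of class at most $c$ then we may take $A=G'$.

Choose elements $x_1,\dots,x_n$ of $G$ such that $V=G/A$ is the direct sum of the cyclic groups generated by their images. Let $e_i$ be the order of $x_i$ modulo $A$, with $e_i=0$ when this order is infinite. We put $a_i=x_i^{e_i}\in A$ and $Z=D_c(G)$.
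\end{notation}

\begin{lemma}\label{Lemma-Central}
The subgroup $Z$ is contained in $A$ and central in $G$.
\end{lemma}
\begin{proof}
We have $Z\subseteq D_2(G)=G'\subseteq A$. For $g\in G$, the map $\sigma\colon G\to A$ given by $\sigma(h)=[h,g]$ satisfies $\sigma(hh')=\sigma(h)+h\cdot\sigma(h')$. Hence $\sigma(uu')=u\cdot\sigma(u')$ for $u\in\Z G$ and $u'\in\aug_G$, so that $\sigma(\aug_G^c)\subseteq\aug_G^{c-1}\cdot A=0$. Thus $\sigma$ vanishes on $Z$.
\end{proof}

\section{Polynomial extensions}\label{Section-Extensions}

In this section we set up the category over which the limit is taken. Then we compute this limit, in analogy with the results of \cite[Section~5]{GVdL}. Throughout, $P$ is a group, $K$ is a central subgroup of $P$, and $d\geq0$.

\subsection{The category}

\begin{definition}
A \defn{polynomial extension} of degree $d$, with \defn{kernel} an abelian group $M$, is a family $\varphi=(\varphi_r)_{r\in K}$ of maps $P\to M$ of degree at most $d$ such that
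\begin{equation}\label{Equation-Cocycle}
\varphi_{rr'}(g)=\varphi_r(r'g)+\varphi_{r'}(g).
\end{equation}
Let $\varphi'$ be another one, with kernel $M'$. A \defn{morphism} $(\alpha,h)\colon\varphi\to\varphi'$ consists of a homomorphism $\alpha\colon M\to M'$ and a map $h\colon P\to M'$ of degree at most $d$ such that
\[
\varphi'=\alpha\varphi+\delta h,\qquad\text{where}\qquad(\delta h)_r(g)=h(rg)-h(g).
\]
With the composition $(\alpha',h')(\alpha,h)=(\alpha'\alpha,\alpha'h+h')$ this defines a category $\PExt_d$. The functor $\ker\colon\PExt_d\to\Ab$ sends $\varphi$ to $M$ and $(\alpha,h)$ to $\alpha$.
\end{definition}

To explain the terminology, note that by \eqref{Equation-Cocycle} the group $K$ acts on $M\times P$ through $r(m,g)=(m+\varphi_r(g),rg)$. The set of orbits maps onto $P/K$, and $M$ acts simply transitively on each fibre. So it behaves like a central extension of $P/K$ by $M$, although it need not be a group. A morphism induces the map $(m,g)\mapsto(\alpha(m)+h(g),g)$ over $P/K$.

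\subsection{The limit}

A \defn{point} $\xi$ of the limit of $\ker$ assigns to each $\varphi$ an element $\xi(\varphi)$ of its kernel, in such a way that
\begin{equation}\label{Equation-Point}
\xi(\varphi')=\alpha(\xi(\varphi))\qquad\text{for every morphism }(\alpha,h)\colon\varphi\to\varphi'.
\end{equation}
In particular, $\xi(\varphi)$ is a fixed point of every endomorphism of $\varphi$.

Put $\Lambda=\Z P/\aug_P^{d+1}$ and $U=\aug_K\otimes_{\Z K}\Lambda$, and let $\partial\colon U\to\Lambda$ be the multiplication map. The formula $\upsilon_r(g)=(r-1)\otimes g$ defines a polynomial extension $\upsilon$ with kernel $U$. By \eqref{Equation-Cocycle}, any polynomial extension $\varphi$ with kernel $M$ determines a homomorphism
\[
\overline\varphi\colon U\to M,\qquad (r-1)\otimes g\mapsto\varphi_r(g),
\]
and $(\overline\varphi,0)$ is a morphism $\upsilon\to\varphi$. Thus $\upsilon$ is weakly initial, and it plays the role of a projective presentation.

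\begin{proposition}\label{Proposition-Limit}
The limit of $\ker\colon\PExt_d\to\Ab$ is the kernel of $\partial$. The point which corresponds to $\tau\in U$ with $\partial\tau=0$ is given by $\xi(\varphi)=\overline\varphi(\tau)$.
\end{proposition}
\begin{proof}
For a morphism $(\alpha,h)\colon\varphi\to\varphi'$ we have $\overline{\varphi'}=\alpha\overline\varphi+h\partial$, where $h$ is viewed as a homomorphism on $\Lambda$. So if $\partial\tau=0$, then $\xi(\varphi)=\overline\varphi(\tau)$ satisfies \eqref{Equation-Point}, and $\xi(\upsilon)=\tau$.

Conversely, let $\xi$ be any point and put $\tau=\xi(\upsilon)$. Then $\xi(\varphi)=\overline\varphi(\tau)$ for all $\varphi$. If $\iota\colon P\to\Lambda$ is the canonical map, then $(\partial,-\iota)$ is a morphism from $\upsilon$ to the zero family with kernel $\Lambda$. Hence $\partial\tau=\xi(0)=0$.
\end{proof}

\begin{corollary}\label{Corollary-Additive}
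Any point $\xi$ of the limit satisfies
\[
\xi(\varphi+\varphi')=\xi(\varphi)+\xi(\varphi'),\qquad\xi(\alpha\varphi)=\alpha(\xi(\varphi)),\qquad\xi(\delta h)=0
\]
whenever $\varphi$ and $\varphi'$ have the same kernel, $\alpha$ is a homomorphism and $h$ has degree at most $d$.\qed
\end{corollary}

\section{Dimension subgroups and doubling}\label{Section-Doubling}

Here we work in the setting of Notation~\ref{Notation-Setting}. In Subsection~\ref{Subsection-Extension-of-G} we attach a polynomial extension $\varphi$ to $G$. In Subsection~\ref{Subsection-Points} we show that the elements of dimension subgroups are values at $\varphi$ of points of the limit. Subsections~\ref{Subsection-Inversion} and~\ref{Subsection-Doubling} compare $\varphi$ with the extensions obtained from it by means of power maps.

\subsection{The extension determined by $G$}\label{Subsection-Extension-of-G}

Let $\epsilon_1,\dots,\epsilon_n$ be the standard basis of $\Z^n$, and map $\Z^n$ onto $V$ by sending $\epsilon_i$ to $x_iA$. We form the pullback
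\[
T=G\times_V\Z^n.
\]
The kernel $K$ of $T\to G$ is central, and is generated by the elements $r_i=(1,e_i\epsilon_i)$. We identify $A$ with the kernel of $T\to\Z^n$. Then $A\cap K=1$ and $T'\subseteq A$, and $Z$ is central in $T$ by Lemma~\ref{Lemma-Central}.

Put $t_i=(x_i,\epsilon_i)$, so that $t_i^{e_i}=a_ir_i$. Every element of $T$ may be written uniquely as $at^\nu=at_1^{\nu_1}\cdots t_n^{\nu_n}$ with $a\in A$ and $\nu\in\Z^n$. We define
\[
f\colon T\to A,\qquad f(at^\nu)=a.
\]

\begin{lemma}\label{Lemma-Degree}
The map $f$ has degree at most $c$.
\end{lemma}
\begin{proof}
For $a\in A$ and $g\in T$ we have $f(ag)=a+f(g)$. It follows that
\begin{equation}\label{Equation-f}
f\bigl(u(a-1)u'\bigr)=\varepsilon(u')\,(u\cdot a)\qquad\text{for all $u$, $u'\in\Z T$.}
\end{equation}
The ideal $\aug_T^{c+1}$ is spanned by products of at least $c+1$ factors $w-1$, where each $w$ lies in $A$ or is one of the $t_i^{\pm1}$. If some $w$ lies in $A$, then $f$ vanishes on the product by \eqref{Equation-f}: either $\varepsilon(u')=0$, or $u\in\aug_T^c$.

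Now suppose that every $w$ is one of the $t_i^{\pm1}$. Interchanging adjacent factors $w-1$ and $w'-1$ changes the product by
\[
u\,([w,w']-1)\,w'w\,u',
\]
where $u$ and $u'$ are the products of the factors to the left and to the right. Either $\varepsilon(u')=0$, or $u\in\aug_T^{c-1}$. So by \eqref{Equation-f} the value of $f$ does not change. We may therefore assume that the indices $i$ occur in non-decreasing order. The product is then a linear combination of elements $t^\nu$, and $f$ vanishes on those.
\end{proof}

For $r\in K$ and $g\in T$, put
\[
\varphi_r(g)=f(rg)-f(g).
\]
This family clearly satisfies \eqref{Equation-Cocycle}.

\begin{lemma}\label{Lemma-phi}
We have
\begin{equation}\label{Equation-phi}
\varphi_{r_i}(at^\nu)=-(x_1^{\nu_1}\cdots x_{i-1}^{\nu_{i-1}})\cdot a_i.
\end{equation}
Every $\varphi_r$ factors through $V$ and has degree at most $c-2$, and $\varphi_{rr'}=\varphi_r+\varphi_{r'}$.
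\end{lemma}
\begin{proof}
Since $r_i=a_i^{-1}t_i^{e_i}$ is central, we may insert it in $at^\nu$ just before $t_i^{\nu_i}$. Moving $a_i^{-1}$ to the left then gives \eqref{Equation-phi}.

As $A$ is a $V$-module, $\varphi_{r_i}$ is the composite of the map $T\to V$, the projection of $V$ onto its first $i-1$ summands, and the map $v\mapsto-v\cdot a_i$. The last map has degree at most $c-2$ because $\aug_G^{c-1}\cdot A=0$. In particular $\varphi_{r_i}(rg)=\varphi_{r_i}(g)$ for all $r\in K$. The remaining statements now follow from \eqref{Equation-Cocycle}, since the $r_i$ generate $K$.
\end{proof}

\begin{notation}
From now on $P=T/Z$, and $K$ is identified with its image in $P$. The category $\PExt_d$ is the one determined by this pair $(P,K)$. For $\mu\in\Z$ we put
\[
\varphi^{[\mu]}_r(g)=\varphi_r(g^\mu).
\]
By Lemma~\ref{Lemma-phi}, each $\varphi^{[\mu]}$ is a polynomial extension of degree $c-2$ with kernel $A$. Of course $\varphi^{[1]}=\varphi$.
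\end{notation}

\subsection{Points of the limit}\label{Subsection-Points}

The map $f$ need not descend to $P$, so $\varphi$ need not be of the form $\delta h$ there. The dimension subgroups are an obstruction to this.

\begin{proposition}\label{Proposition-Point}
Let $d\geq c$ and $z\in D_{d+1}(G)$. Then there is a point $\xi$ of the limit over $\PExt_d$ such that $\xi(\varphi)=z$.
\end{proposition}
\begin{proof}
We have $z\in Z\subseteq A$, so we may view $z$ as an element of $T$. The kernel of $\Z T\to\Z G$ is spanned by the elements $(r-1)g$ with $r\in K$ and $g\in T$, and $\aug_T^{d+1}$ maps onto $\aug_G^{d+1}$. Hence in $\Z T$ we may write
\[
z-1=\sum_km_k(s_k-1)g_k+\eta
\]
with $m_k\in\Z$, $s_k\in K$, $g_k\in T$ and $\eta\in\aug_T^{d+1}$. Put $\tau=\sum_km_k(s_k-1)\otimes g_k\in U$. Since $z$ becomes trivial in $P$, we have $\partial\tau=0$. By Proposition~\ref{Proposition-Limit} and Lemma~\ref{Lemma-Degree}, the corresponding point satisfies
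\[
\xi(\varphi)=\sum_km_k\varphi_{s_k}(g_k)=f(z-1-\eta)=f(z)-f(1)=z.\qedhere
\]
\end{proof}

\subsection{The exponents $0$ and $-1$}\label{Subsection-Inversion}

\begin{lemma}\label{Lemma-Zero}
For every character $\chi$ of $A$ there is a homomorphism $\ell\colon P\to\T$ with $\chi\varphi^{[0]}=\delta\ell$.
\end{lemma}
\begin{proof}
The map $r\mapsto\chi\varphi_r(1)$ is a homomorphism $K\to\T$. Since $K$ embeds in $\Z^n$, it extends to a homomorphism $\Z^n\to\T$. Let $\ell$ be the composite of this extension with $P\to\Z^n$.
\end{proof}

\begin{lemma}\label{Lemma-Inversion}
There is a map $h\colon P\to A$ of degree at most $c$ with $\varphi^{[-1]}=\varphi+\delta h$.
\end{lemma}
\begin{proof}
Define $h$ on $T$ by $h(g)=-f(g^{-1})-f(g)$. Inversion preserves the powers of $\aug_T$, so $h$ has degree at most $c$. For $z\in Z$ we have $f(zg)=z+f(g)$ and, as $z$ is central, $f((zg)^{-1})=-z+f(g^{-1})$. Hence $h$ descends to $P$. Finally, for $r\in K$,
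\[
h(rg)-h(g)=-\varphi_{r^{-1}}(g^{-1})-\varphi_r(g)=\varphi_r(g^{-1})-\varphi_r(g).\qedhere
\]
\end{proof}

\subsection{The exponent $2$}\label{Subsection-Doubling}

The following result is the heart of the paper, and the source of the number $2c-1$.

\begin{proposition}[Doubling]\label{Proposition-Doubling}
For every character $\chi$ of $A$ there is a map $q\colon P\to\T$ of degree at most $2c-2$ with
\[
\chi\varphi^{[2]}=\chi\varphi+\delta q.
\]
In particular, $\chi\varphi$ and $\chi\varphi^{[2]}$ are isomorphic in $\PExt_{2c-2}$.
\end{proposition}
\begin{proof}
Put $L=\aug_T/\aug_T^c$, and let $N$ be the image in $L$ of the kernel of $\Z T\to\Z G$. Then $L/N=\aug_G/\aug_G^c$ is finitely generated, because $G$ is. By Lemma~\ref{Lemma-Degree}, the formula
\[
b(u,u')=\chi f(uu')
\]
defines a biadditive map $L\times L\to\T$.

We check the hypotheses of Lemma~\ref{Lemma-Quadratic}. The group $N$ is spanned by the classes of the elements $v=(r-1)g$ with $r\in K$ and $g\in T$. As $r$ is central, for $u\in\aug_T$ we have
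\[
b(v,u)=\chi\varphi_r(gu)\qquad\text{and}\qquad b(u,v)=\chi\varphi_r(ug).
\]
By Lemma~\ref{Lemma-phi}, the map $\varphi_r$ factors through the commutative ring $\Z V$. So these two values are equal. Moreover they vanish when $u$ lies in the kernel of $\Z T\to\Z G$, since such a $u$ has image zero in $\Z V$.

Let $Q\colon L\to\T$ be the quadratic map provided by Lemma~\ref{Lemma-Quadratic}, and define
\[
q\colon T\to\T,\qquad q(g)=Q(g-1).
\]
The map $T\to L$ which sends $g$ to $g-1$ has degree at most $c-1$. By Lemma~\ref{Lemma-Composite}, the degree of $q$ is at most $2c-2$.

Now let $w$ be an element of $K$ or of $Z$. In both cases the image of $w-1$ in $\Z G$ lies in $\aug_G^c$. Hence for every $g\in T$, the class of $v=(w-1)g$ lies in $N$. Since $wg-1=(g-1)+v$, we find
\[
q(wg)-q(g)=b(v,g-1)=\chi f\bigl((w-1)g^2\bigr)-\chi f\bigl((w-1)g\bigr).
\]
If $w\in Z$, then the right hand side is $\chi(w)-\chi(w)=0$. So $q$ descends to $P$. If $w\in K$, then it is $\chi\varphi_w(g^2)-\chi\varphi_w(g)$, as required.
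\end{proof}

\begin{theorem}\label{Theorem-Relations}
Let $d\geq c$ and $z\in D_{d+1}(G)$. Choose a point $\xi$ as in Proposition~\ref{Proposition-Point}, and put $z_\mu=\xi(\varphi^{[\mu]})\in A$ for $\mu\in\Z$. Then:
\begin{enumerate}
\item $z_0=0$ and $z_{-1}=z_1=z$;
\item if $d\geq2c-2$, then $z_2=z$;
\item if all $\varphi_{r_i}$ have degree at most $k$, then so has the map $\Z\to A$, $\mu\mapsto z_\mu$.
\end{enumerate}
\end{theorem}
\begin{proof}
We use Corollary~\ref{Corollary-Additive} throughout. Lemma~\ref{Lemma-Inversion} gives $z_{-1}=z_1=z$. For every character $\chi$ of $A$, Lemma~\ref{Lemma-Zero} gives $\chi(z_0)=0$. When $d\geq2c-2$, Proposition~\ref{Proposition-Doubling} gives $\chi(z_2)=\chi(z_1)$. Since characters separate the elements of $A$, this proves (1) and (2).

Under the hypothesis of (3), every $\varphi_r$ has degree at most $k$. Hence
\[
\sum_{j=0}^{k+1}(-1)^j\binom{k+1}{j}\varphi_r^{[\mu+j]}(g)=\varphi_r\bigl(g^\mu(1-g)^{k+1}\bigr)=0
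\]
for all $\mu$, $r$ and $g$. It now suffices to apply $\xi$.
\end{proof}

\section{Fixed points}\label{Section-Fixed-Points}

We now draw the consequences of Theorem~\ref{Theorem-Relations}. We begin with a criterion which is valid in any class. It applies to all groups of class three, and with a little more work we obtain all metabelian groups of class four. At the end of the section we show that the criterion is sharp.

\begin{proposition}\label{Proposition-Criterion}
In the setting of Notation~\ref{Notation-Setting}, suppose that
\begin{equation}\label{Equation-Condition}
(x_l-1)(x_j-1)\cdot a_i=0\qquad\text{whenever $j$, $l<i$.}
\end{equation}
Then $D_{c+1}(G)$ has exponent at most two, and $D_{2c-1}(G)=1$.
\end{proposition}
\begin{proof}
By \eqref{Equation-Condition}, the element $a_i$ is killed by the square of the augmentation ideal of the subgroup of $V$ generated by the images of $x_1,\dots,x_{i-1}$. So by \eqref{Equation-phi}, each $\varphi_{r_i}$ has degree at most one. In Theorem~\ref{Theorem-Relations} the map $\mu\mapsto z_\mu$ is therefore affine, and as $z_0=0$ and $z_1=z$ we have $z_\mu=\mu z$.

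For $z\in D_{c+1}(G)$ we take $d=c$, and find $z=z_{-1}=-z$. For $z\in D_{2c-1}(G)$ we take $d=2c-2$, and find $z=z_2=2z$.
\end{proof}

\begin{remark}
Under condition \eqref{Equation-Condition} we have $\varphi^{[2]}=2\varphi-\varphi^{[0]}$. With $\ell$ and $q$ as in Lemma~\ref{Lemma-Zero} and Proposition~\ref{Proposition-Doubling}, the pair $(2,-q-\ell)$ is then an endomorphism of $\chi\varphi$ in $\PExt_{2c-2}$. The last step of the proof says that $\chi(z)$ is one of its fixed points. This is the pattern of the computation for cyclic groups in \cite[Section~5]{GVdL}.
\end{remark}

\begin{theorem}\label{Theorem-Class-Three}
For every group $G$ we have $D_5(G)\subseteq\gamma_4(G)$.
\end{theorem}
\begin{proof}
Passing to $G/\gamma_4(G)$ and then to finitely generated subgroups, it suffices to show that $D_5(G)=1$ when $G$ is finitely generated of class at most three. Then $A=G'$ is abelian and $\aug_G^2\cdot A=\gamma_4(G)=0$. So we are in the setting of Notation~\ref{Notation-Setting} with $c=3$, and condition \eqref{Equation-Condition} holds automatically. Proposition~\ref{Proposition-Criterion} gives the result.
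\end{proof}

\begin{corollary}
Every nilpotent group of class at most three embeds in the group $1+R$ for an associative ring $R$ with $R^5=0$. The exponent five cannot be lowered.
\end{corollary}
\begin{proof}
Take $R=\aug_G/\aug_G^5$. If $G$ embeds in $1+R$ with $R^4=0$, then $D_4(G)=1$. This fails in class three by \cite{Rips}, or by Example~\ref{Example-Plateau} below.
\end{proof}

\begin{theorem}\label{Theorem-Class-Four}
For every group $G$ we have $D_7(G)\subseteq G''\gamma_5(G)$.
\end{theorem}
\begin{proof}
As before, it suffices to show that $D_7(G)=1$ when $G$ is finitely generated and metabelian of class at most four. Any non-trivial element of a finitely generated nilpotent group survives in a finite quotient of prime power order. So we may assume that $G$ is a finite $p$-group. We take $c=4$ and $A=G'$, and we number the generators in such a way that $e_1\mid e_2\mid\dots\mid e_n$.

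First let $p=2$, and let $z\in D_7(G)$. By Lemma~\ref{Lemma-phi}, the $\varphi_{r_i}$ have degree at most two. So Theorem~\ref{Theorem-Relations} gives
\[
0=z_2-3z_1+3z_0-z_{-1}=-3z,
\]
and $z=0$.

Now let $p$ be odd. We show that \eqref{Equation-Condition} holds. Write $y_i=x_i-1$ and $N_i=1+x_i+\dots+x_i^{e_i-1}$, viewed as elements of $\Z V$. Then
\[
y_j\cdot a_i=[x_j,x_i^{e_i}]=N_i\cdot[x_j,x_i].
\]
Since $\aug_V^3\cdot A=0$, it is enough to prove that $y_lN_i\in\aug_V^3$ for $l<i$. As $e_i$ is odd, we have $N_i\equiv e_iu_i$ modulo $\aug_V^2$, where $u_i=1+\frac{e_i-1}{2}y_i$. The relation $y_lN_l=0$ thus gives $e_ly_lu_l\in\aug_V^3$. Now $u_l$ is invertible modulo $\aug_V^3$, so $e_ly_l\in\aug_V^3$. Because $e_l$ divides $e_i$, it follows that
\[
y_lN_i\equiv e_iy_lu_i\equiv0\pmod{\aug_V^3}.
\]
Proposition~\ref{Proposition-Criterion} now applies.
\end{proof}

\begin{remark}
In \cite[Section~3.3]{IMP} a metabelian group $G$ of class four is constructed for which $D_5(G)=D_6(G)$ has order two. The index at which its dimension series becomes trivial is not determined there. By Theorem~\ref{Theorem-Class-Four}, it is seven.
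\end{remark}

\begin{remark}
For $c\geq5$ we do not know whether $D_{2c-1}(G)=1$ for \emph{all} metabelian groups $G$ of class $c$. The relations of Theorem~\ref{Theorem-Relations} alone do not settle this: when $z$ has order two, the cubic map $z_\mu=\bigl(1+\binom{\mu-1}{3}\bigr)z$ satisfies them.
\end{remark}

By \cite[Theorem~A]{IMP}, the dimension series of a Lie ring can stay constant for arbitrarily many steps before it drops again. For groups, that paper gives the single example just mentioned. We end by proving the full statement for groups. The construction is modelled on the example of Rips and on its shifted versions in \cite[Chapter~2]{MP} and \cite{IMP}. The new ingredient is Proposition~\ref{Proposition-Criterion}, which determines both the value of the plateau and the place where it ends.

\begin{example}[Long plateaux]\label{Example-Plateau}
For every $c\geq3$ we construct a finitely generated metabelian group $G$ of class at most $c$ such that
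\[
D_{c+1}(G)=D_{c+2}(G)=\dots=D_{2c-2}(G)\cong\Z/2\Z\qquad\text{and}\qquad D_{2c-1}(G)=1.
\]

\medskip
\noindent\textit{Step 1: a group of class two.} Put $m=2c-2$ and $M=m!$, and let
\[
e_1=8M^3,\qquad e_2=32M^4,\qquad e_3=128M^5.
\]
Let $(k_{ji})$ and $(\theta_{ji})$ be the antisymmetric $3\times3$ matrices determined by
\[
k_{12}=e_3,\qquad k_{13}=2Me_3,\qquad k_{23}=4M^2e_3,\qquad\theta_{ji}=\frac1{2M^2k_{ji}}\quad(j\neq i).
\]
The numbers $e_je_i\theta_{ji}$ for $j<i$ are $1$, $2$ and $4$, so they are integers. Let $C$ be the cyclic subgroup of $\T$ generated by $\theta_{23}$. It contains the classes of all $\theta_{ji}$ and all $1/e_i$. Put $V_0=\bigoplus_i\Z/e_i\Z$ and $B=\Hom(V_0,C)$.

Make $C\times\Z^3\times B$ into a group by
\[
(s,\nu,b)(s',\nu',b')=\Bigl(s+s'+\sum_{j<i}\theta_{ji}\nu_j\nu_i'+b'(\nu),\ \nu+\nu',\ b+b'\Bigr).
\]
Its subgroup $C$ is central, and $A_0=C\times B$ is an abelian normal subgroup. For $x_i=(0,\epsilon_i,0)$ and $b\in B$ we have $[x_j,x_i]=\theta_{ji}$ and $[x_j,b]=b(\epsilon_j)$.

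Define $a_i\in B$ by $a_i(\epsilon_l)=e_i\theta_{li}$. The three elements $x_i^{e_i}a_i^{-1}$ are central, and the subgroup which they generate meets $A_0$ trivially. Let $H$ be the quotient by this subgroup. Then $A_0\subseteq H$ and $H/A_0=V_0$, and $x_i^{e_i}=a_i$ in $H$. The element
\[
z=\prod_{j<i}[x_j,x_i]^{M^2k_{ji}}
\]
is the class of $3/2$ in $C$, so it has order two.

Next we claim that there are elements $b_j\in B$ such that
\begin{equation}\label{Equation-Roots}
\prod_ix_i^{Mk_{ji}}=b_j^{e_j/M}\qquad(j=1,2,3).
\end{equation}
Since $e_i$ divides $k_{ji}$, the left hand side lies in $B$. Its value at $\epsilon_l$ is $n_{jl}/M$, where $n_{jl}=M^2\sum_ik_{ji}\theta_{li}$. Explicitly,
\[
(n_{jl})=\begin{pmatrix}1&1/(4M)&-1/(8M^2)\\ M&1&1/(4M)\\ -2M^2&M&1\end{pmatrix}.
\]
For $l<j$ the number $n_{jl}/M$ is an integer, and we put $b_j(\epsilon_l)=0$. For $l\geq j$ the number $e_ln_{jl}/e_j$ is an integer, so we may put $b_j(\epsilon_l)=n_{jl}/e_j$. This gives \eqref{Equation-Roots}.

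\medskip
\noindent\textit{Step 2: the group $G$.} Consider the maps $\Z\to H$ of the form $k\mapsto a(k)h$, where $h\in H$ and $a\colon\Z\to A_0$ has degree at most $c-2$. They form a group under pointwise multiplication. Let $G$ be its semidirect product with an infinite cyclic group $\langle t\rangle$, where $t$ acts by translation. Then $G$ is finitely generated, and it contains $H$ as the subgroup of constant maps.

For $a\in A_0$ let $p_a$ be the map $k\mapsto\binom{k}{c-2}a$. Taking a commutator with $t$ amounts to taking a difference, and $a$ is the $(c-2)$-fold difference of $p_a$. Hence
\begin{equation}\label{Equation-Deep}
A_0\subseteq\gamma_{c-1}(G)\subseteq1+\aug_G^{c-1}.
\end{equation}

For $j\geq2$, let $A_j$ consist of the maps $\Z\to C\times B$ whose first component has degree at most $c-j$ and whose second component has degree at most $c-1-j$. Here a map of negative degree is zero. Checking on generators, we see that $G'\subseteq A_2$ and $[G,A_j]\subseteq A_{j+1}$. Since $A_{c+1}=0$, the subgroup $A=A_2$ is as in Notation~\ref{Notation-Setting}, and $G$ is metabelian of class at most $c$.

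The quotient $G/A\cong V_0\times B\times\Z$ is the direct sum of the cyclic groups generated by $x_1$, $x_2$, $x_3$, the $p_b$ for $b$ in a basis of $B$, and $t$. The last two kinds of generators have the same order in $G$ as in $G/A$. The elements $x_i^{e_i}=a_i$ satisfy $[G,a_i]\subseteq C$, and $C$ is central in $G$. So condition \eqref{Equation-Condition} holds. By Proposition~\ref{Proposition-Criterion}, we have $D_{2c-1}(G)=1$, and $D_{c+1}(G)$ has exponent at most two.

An element of $A$ which commutes with $t$ is constant, and if it also commutes with the $x_i$ then it lies in $C$. So Lemma~\ref{Lemma-Central} gives $D_{c+1}(G)\subseteq C$. As $C$ is cyclic, we conclude that $D_{c+1}(G)\subseteq\langle z\rangle$.

\medskip
\noindent\textit{Step 3: the element $z$ lies in $D_m(G)$.} We compute in the ring $S=\Z G/\aug_G^m$, using the integral polynomial
\[
\lambda(X)=\sum_{k=1}^{m-1}(-1)^{k-1}\frac Mk(X-1)^k,
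\]
which is a truncation of $M\log X$. It has the following properties.

(a) For $g\in G$ and $k\in\Z$ we have $\lambda(g^k)=k\lambda(g)$. Indeed, this holds for $g=1+y$ in $\Q[y]/(y^m)$, hence also in its subring $\Z[y]/(y^m)$.

(b) If $M^2$ divides $e$, then $(e/M)\lambda(g)\in(g^e-1)S$. To see this, note that $w=e\log(1+y)$ lies in $My\,\Z[y]/(y^m)$. So in the equality
\[
(1+y)^e-1=w\sum_{k=0}^{m-2}\frac{w^k}{(k+1)!}
\]
the sum is a unit of $\Z[y]/(y^m)$.

(c) By \eqref{Equation-Deep} we have $(a-1)S(a'-1)=0$ for $a$, $a'\in A_0$. Hence $a\mapsto a-1$ is a homomorphism from $A_0$ to the additive group of $S$, and $\lambda(a)=M(a-1)$.

(d) For $g$, $h\in H$ we have $\lambda(g)\lambda(h)-\lambda(h)\lambda(g)=M^2([g,h]-1)$. Indeed, $[g,h]$ lies in $C$, so (c) gives $g^kh^l-h^lg^k=kl([g,h]-1)h^lg^k$. The left hand side of (d) is therefore equal to
\[
([g,h]-1)\cdot h\lambda'(h)\cdot g\lambda'(g),
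\]
and the derivative $\lambda'$ satisfies $X\lambda'(X)=M\bigl(1-(1-X)^{m-1}\bigr)$.

We now evaluate one sum in two ways. By (d) and (c),
\[
\sum_{j,i}k_{ji}\lambda(x_j)\lambda(x_i)=\sum_{j<i}M^2k_{ji}([x_j,x_i]-1)=z-1.
\]
On the other hand, the elements $x_i^{k_{ji}}$ lie in $A_0$. So by (a), (c) and \eqref{Equation-Roots},
\[
\sum_ik_{ji}\lambda(x_i)=\sum_iM\bigl(x_i^{k_{ji}}-1\bigr)=b_j^{e_j/M}-1=\frac{e_j}M(b_j-1).
\]
Using (b) and then (c), we obtain
\[
z-1=\sum_j\frac{e_j}M\lambda(x_j)(b_j-1)\in\sum_j(a_j-1)S(b_j-1)=0.
\]
Thus $z\in D_{2c-2}(G)$. Together with Step~2, this shows that all the subgroups $D_{c+1}(G),\dots,D_{2c-2}(G)$ are equal to $\langle z\rangle$, while $D_{2c-1}(G)=1$.
\end{example}

\end{document}
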